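\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ns}{\mathcal N}
\newcommand{\bT}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reducing eigenvalues at points of infinite curvature]
{Reducing Eigenvalues at Points of Infinite Curvature of the Numerical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salinas and Velasco proved that a boundary point at which the numerical
range of an operator has infinite curvature is a reducing approximate
eigenvalue, and a reducing essential eigenvalue unless it is a linear
vertex. We obtain their main theorem from two applications of the
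inequality $\|Pu\|^2\le\|P\|\ip{Pu}{u}$ for positive operators $P$.
The proof needs no auxiliary vectors, no ellipses and no enlargement of
the Hilbert space. It treats two-sided, one-sided and upper curvature
at the same time.
\end{abstract}

\maketitle

This note gives a short proof of the main theorem of Salinas and Velasco
\cite[Theorem 7]{SV}: at a point $\lambda$ where the boundary of the
numerical range of $T$ has infinite curvature, unit vectors with
$\ip{Tu_n}{u_n}\to\lambda$ are approximate eigenvectors of both $T$ and
$T^*$ (see Theorem \ref{main} and Corollary \ref{ess}). Informally, a line
that has the numerical range on one side determines a positive operator,
and a positive operator is small on the vectors where its quadratic form
is small. We use this for a supporting line at $\lambda$, and then for a
slightly tilted line that narrowly misses $\lambda$. As in \cite{SV}, one
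consequence is the following statement, conjectured by Anderson:

\begin{quote}\it
If $T-cI$ is compact for some scalar $c$, then the closed numerical range
of $T$ is not a half disk, nor a circular sector of smaller angle.
\end{quote}

The subject begins with the theorems of Donoghue \cite{Do} and Hildebrandt
\cite{Hi} on corners. H\"ubner \cite{Hu} showed that points of infinite
curvature lie in the spectrum. His conjecture that the smooth ones lie in
the essential spectrum was proved independently in \cite{Fa}, \cite{SV}
and \cite{Sp} (see the account in \cite{Ha1}). The proof in \cite{SV}
perturbs $u_n$ by auxiliary vectors with carefully chosen lengths, phases
and signs, and it handles the one-sided case separately.

The simplest earlier proof known to us is that of Hansmann \cite{Ha1}, who
also weakened the hypothesis to infinite upper curvature. He passes to
Berberian's Hilbert space of sequences \cite{Be}, built from a Banach
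limit, where the numerical range becomes closed \cite{BO}. There he applies
Donoghue's argument, in the form given in \cite{Ha2}: compress to a
two-dimensional subspace, invoke the elliptical range theorem, exclude
nondegenerate ellipses, and examine the degenerate ones. The proof below
works under the same weak hypothesis and has none of these steps. Its only
tool from operator theory is the inequality in the abstract.

\section{Infinite Curvature and Reducing Eigenvalues}

We first fix the terminology, which follows \cite{SV}. Operators act on a
complex Hilbert space $\Hs$ and are bounded, except in the final remark.

\begin{definition}
The {\it numerical range} $W(T)$ is the set of numbers $\ip{Tu}{u}$ with
$\|u\|=1$. The {\it state numerical range} $W_s(T)$ is the set of numbers
$\phi(T)$, where $\phi$ is a state of the unital $C^*$-algebra generated
by $T$.
\end{definition}

Clearly $W_s(T)$ is convex and contains $W(T)$. The corollaries also use
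the classical equality $W_s(T)=\overline{W(T)}$ \cite{SW}.

\begin{definition}
A convex set $C\subset\mathbb C$ is in {\it standard position} if it
contains $0$ and lies in the closed upper half-plane. The origin is then a
point of {\it infinite curvature} if $y/x^2\to\infty$ as $x+iy\to0$ in $C$
with $x\ne0$. It is a point of {\it infinite one-sided curvature} if this
holds for $x>0$, or for $x<0$. It is a point of {\it infinite upper
curvature} if for every $\eps>0$ there is a real number $a$ such that
\begin{equation}\label{curv}
0<|a|<\eps,\qquad\text{and}\qquad
\eps y\ge a^2\ \text{ whenever }\ a+iy\in C .
\end{equation}
These terms are transferred to other boundary points by a translation and
a rotation.
\end{definition}

\begin{remark}\label{geom}
(a) Let $f(x)=\inf\{y: x+iy\in C\}$, with $\inf\emptyset=\infty$, describe
the lower boundary of $C$. Infinite upper curvature says precisely that
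$\limsup_{x\to0}f(x)/x^2=\infty$. It is implied by each of the other two
properties. Indeed, fix $\eps$ and take $a$ very small, on a side where
the curvature is infinite. A point $a+iy\in C$ with $\eps y<a^2$ would be
very close to $0$ and satisfy $y/a^2<1/\eps$, which is impossible.

(b) A point $\lambda\in C$ is a {\it corner} if $C$ lies in a sector with
vertex $\lambda$ and angle less than $\pi$. A corner has infinite
curvature, since $C$ can be moved into a region $y\ge c|x|$ with $c>0$.
\end{remark}

\begin{definition}
We write $\lambda\in R(T)$, and call $\lambda$ a {\it reducing approximate
eigenvalue}, if there are unit vectors $u_n$ with $(T-\lambda I)u_n\to0$
and $(T-\lambda I)^*u_n\to0$. If they can be chosen to tend weakly to
zero, we write $\lambda\in R_e(T)$ and call $\lambda$ a {\it reducing
essential eigenvalue}. A point $\lambda\in R_e(T)$ is a {\it normal
essential eigenvalue} if $(T-\lambda I)v_n\to0$ implies
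$(T-\lambda I)^*v_n\to0$ for every orthonormal sequence $v_n$.

A point $\lambda$ is a {\it linear vertex} of a set $C$ if $C$ consists of
$\lambda$ and the segments joining $\lambda$ to the points of a set $C'$
whose closed convex hull does not contain $\lambda$.
\end{definition}

For convex $C$, such a point is also a linear vertex in the sense of
\cite{SV}, so nothing is lost by using this definition below.

By Remark \ref{geom}(a), the case $C=W_s(T)$ of the next theorem contains
both parts of \cite[Theorem 7]{SV}. The one-sided part is stated there
only for nonzero values $\ip{Tu_n}{u_n}$ lying on a fixed segment; that
restriction is not needed.

\begin{theorem}\label{main}
Let $C$ be a convex set in standard position for which $0$ is a point of
infinite upper curvature, and suppose that $W(T)\subset C$. If $u_n$ are
unit vectors with $\ip{Tu_n}{u_n}\to0$, then $\|Tu_n\|\to0$ and
$\|T^*u_n\|\to0$.
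\end{theorem}

\begin{proof}
Every positive operator $P$ satisfies
\begin{equation}\label{pos}
\|Pu\|^2\le\|P^{1/2}\|^2\,\|P^{1/2}u\|^2=\|P\|\,\ip{Pu}{u}.
\end{equation}
Write $T=A+iB$ with $A$ and $B$ self-adjoint. Since $B\ge0$ and
$\ip{Bu_n}{u_n}\to0$, we get $Bu_n\to0$ from \eqref{pos}. It remains to
show that $Au_n\to0$.

Given $\eps>0$, choose $a$ as in \eqref{curv}. Then
\begin{equation}\label{line}
\eps y-ax+a^2\ge0\qquad\text{for all }x+iy\in C .
\end{equation}
This is clear if $x/a\le1$. If $x/a>1$, the point $(a/x)(x+iy)$ lies in
$C$ by convexity and has real part $a$, so \eqref{curv} gives
$\eps y\ge ax$.

By \eqref{line}, the operator $P=\eps B-aA+a^2I$ is positive. Since
$Bu_n\to0$ and $\ip{Pu_n}{u_n}\to a^2$, a second use of \eqref{pos} gives
\[
a^2\limsup_n\|Au_n-au_n\|^2=\limsup_n\|Pu_n\|^2\le a^2\|P\| .
\]
Cancel $a^2$. As $|a|<\eps$, we have $\|P\|\le2\eps\|T\|+\eps^2$, and so
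\[
\limsup_n\|Au_n\|\le\eps+\bigl(2\eps\|T\|+\eps^2\bigr)^{1/2}.
\]
Now let $\eps\to0$.
\end{proof}

The use of \eqref{pos} at a supporting line is standard, and at a corner
it is folklore to use it for two supporting lines. What the proof adds is
that the second line need not pass through the point. It may miss by an
amount that is small compared with the square of its slope, and
\eqref{line} provides such a line.

The two corollaries that follow contain \cite[Corollaries 8 and 9]{SV}.
The device of splitting off the reducing kernel is taken from \cite{SV};
a similar reduction appears in \cite{Sp}.

\begin{corollary}\label{ess}
Let $\lambda$ be a point of infinite upper curvature of $W_s(T)$.
\begin{enumerate}
\item[(a)] The point $\lambda$ belongs to $R(T)$.
\item[(b)] Unless $\lambda$ is a linear vertex of both $W(T)$ and
$W_s(T)$, it is a normal essential eigenvalue of $T$. In particular, it
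then belongs to $R_e(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replacing $T$ by a suitable $e^{i\theta}(T-\lambda I)$, we may assume that
$\lambda=0$ and that Theorem \ref{main} applies with $C=W_s(T)$. Since
$0\in\overline{W(T)}$, the theorem gives (a).

For (b), let $\Ns=\ker T\cap\ker T^*$ and write $T=0\oplus T'$ on
$\Ns\oplus\Ns^\perp$. Suppose first that $0\notin\overline{W(T')}$. Then
$\Ns\ne\{0\}$, and $W(T)$ consists of $0$ and the segments from $0$ to the
points of $W(T')$. The same holds for the closures of these two sets.
Since $\overline{W(T')}$ is convex, $0$ is a linear vertex of both $W(T)$
and $W_s(T)$.

Otherwise there are unit vectors $u_n\in\Ns^\perp$ with
$\ip{Tu_n}{u_n}\to0$. By the theorem, $Tu_n\to0$ and $T^*u_n\to0$, so every
weak limit of a subsequence lies in $\Ns\cap\Ns^\perp=\{0\}$. Hence
$u_n\to0$ weakly, and $0\in R_e(T)$. Finally, if $v_n$ are unit vectors
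with $Tv_n\to0$, then $\ip{Tv_n}{v_n}\to0$, and the theorem gives
$T^*v_n\to0$.
\end{proof}

The conjectures of H\"ubner and Anderson now follow as in \cite{SV}.

\begin{corollary}
\begin{enumerate}
\item[(a)] A point of infinite upper curvature at which $W_s(T)$ has only
one supporting line is a normal essential eigenvalue of $T$.
\item[(b)] If $T-cI$ is compact, then $W_s(T)$ is not a circular sector
with angle in $(0,\pi]$.
\end{enumerate}
\end{corollary}

\begin{proof}
A compact convex set subtends an angle less than $\pi$ at any point outside
it. A linear vertex of $W_s(T)$ is therefore a corner and has more than one
supporting line. Thus (a) follows from Corollary \ref{ess}.

Suppose that $W_s(T)$ is a sector as in (b). The two ends of its arc are
corners. They are not linear vertices, because they are limits of other
extreme points, whereas all other points of a set near a linear vertex lie
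inside segments of that set. So both ends belong to $R_e(T)$. But $T-cI$
sends weakly null sequences to norm null sequences, whence
$R_e(T)\subset\{c\}$, a contradiction.
\end{proof}

\section{Infinite Curvature and Joint Reducing Eigenvalues}

Theorem \ref{main} also gives the result of \cite[Theorem 12]{SV} for
several operators.

\begin{definition}
For $\bT=(T_1,\dots,T_m)$, let $W(\bT)$ be the set of points
$(\ip{T_ju}{u})_{j=1}^m$ with $\|u\|=1$. Let $W_s(\bT)$ be the set of
points $(\phi(T_j))_{j=1}^m$, where $\phi$ is a state of the unital
$C^*$-algebra generated by $\bT$. The sets $R(\bT)$ and $R_e(\bT)$, and
{\it joint normal essential eigenvalues}, are defined as before, with one
sequence of vectors serving for all coordinates.
\end{definition}

By the separation theorem, $W_s(\bT)$ is the closed convex hull of
$W(\bT)$.

\begin{theorem}
Let $\lambda\in W_s(\bT)$, and suppose that each $\lambda_j$ is a point of
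infinite upper curvature of $W_s(T_j)$. Then $\lambda\in R(\bT)$. Unless
$\lambda$ is a linear vertex of both $W(\bT)$ and $W_s(\bT)$, it is a joint
normal essential eigenvalue of $\bT$.
\end{theorem}

\begin{proof}
Normalize each coordinate as before, so that $\lambda=0$. Let $\phi$ be a
state vanishing on every $T_j$, and let $\pi$ be its GNS representation,
with cyclic unit vector $\xi$. We have $W(\pi(T_j))\subset W_s(T_j)$, so
Theorem \ref{main}, applied to the constant sequence $\xi$, gives
$\pi(T_j)\xi=\pi(T_j)^*\xi=0$. Thus $\phi$ vanishes on the positive
operator $S=\sum_j(T_j^*T_j+T_jT_j^*)$. Hence there are unit vectors with
$\ip{Su_n}{u_n}\to0$, which means that $0\in R(\bT)$.

Let $\Ns=\ker S$ and write $\bT=0\oplus\bT'$ on $\Ns\oplus\Ns^\perp$. If
$0\notin W_s(\bT')$, then $0$ is a linear vertex of both ranges, exactly as
in Corollary \ref{ess}. If $0\in W_s(\bT')$, the first paragraph applies to
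$\bT'$, because $W_s(T_j')\subset W_s(T_j)$, and it produces the vectors
$u_n$ inside $\Ns^\perp$. As before they tend weakly to zero, so
$0\in R_e(\bT)$. Normality follows from Theorem \ref{main} in each
coordinate.
\end{proof}

\begin{remark}
The two lines can also be used for unbounded operators. Let $C$ be as in
Theorem \ref{main}, and let $T$ be a linear operator, with any domain, such
that $W(T)\subset C$ and $0\in\overline{W(T)}$. Then {\it $0$ lies in the
spectrum of $T$}. Hansmann \cite[Theorem 2]{Ha2} proved this for closed,
densely defined $T$, assuming infinite one-sided curvature and
$D(T)\subset D(T^*)$. He asked whether the first assumption can be relaxed
to upper curvature and whether the second can be dropped
\cite[Questions 1 and 2]{Ha2}. Both answers are affirmative.

Suppose that $T$ has a bounded inverse on $\Hs$, of norm $M$. Take unit
vectors $u_n\in D(T)$ with $\ip{Tu_n}{u_n}\to0$ and, as in \cite{Ha2}, put
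$v_n=T^{-1}u_n$. Then $\|v_n\|\le M$ and $|\ip{Tv_n}{v_n}|\le M$. Write
$\ip{Tv}{u}=\alpha(v,u)+i\beta(v,u)$, with $\alpha$ and $\beta$ Hermitian
forms on $D(T)$. The Cauchy--Schwarz inequality for $\beta\ge0$ gives
$\beta(v_n,u_n)\to0$. Since $\ip{Tv_n}{u_n}=1$, it follows that
$\alpha(v_n,u_n)\to1$. By \eqref{line}, the form
$p=\eps\beta-a\alpha+a^2\ip{\cdot}{\cdot}$ is positive, and
\begin{gather*}
p(u_n,u_n)\to a^2,\qquad p(v_n,v_n)\le2\eps M+\eps^2M^2,\\
\liminf_n|p(v_n,u_n)|\ge|a|(1-\eps M).
\end{gather*}
The Cauchy--Schwarz inequality for $p$ now yields
$1-\eps M\le(2\eps M+\eps^2M^2)^{1/2}$, which is false for small $\eps$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} {\sc S. K. Berberian}, {\it Approximate proper vectors},
Proc. Amer. Math. Soc. 13 (1962), 111--114.

\bibitem{BO} {\sc S. K. Berberian \& G. H. Orland}, {\it On the closure of
the numerical range of an operator}, Proc. Amer. Math. Soc. 18 (1967),
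499--503.

\bibitem{Do} {\sc W. F. Donoghue, Jr.}, {\it On the numerical range of a
bounded operator}, Michigan Math. J. 4 (1957), 261--263.

\bibitem{Fa} {\sc F. O. Farid}, {\it On a conjecture of H\"ubner},
Proc. Indian Acad. Sci. Math. Sci. 109 (1999), 373--378.

\bibitem{Ha1} {\sc M. Hansmann}, {\it An observation concerning boundary
points of the numerical range}, Oper. Matrices 9 (2015), 545--548;
arXiv:1409.4558.

\bibitem{Ha2} {\sc M. Hansmann}, {\it On non-round points of the boundary
of the numerical range and an application to non-selfadjoint Schr\"odinger
operators}, J. Spectr. Theory 5 (2015), 731--750. Statement numbers refer
to arXiv:1404.3960.

\bibitem{Hi} {\sc S. Hildebrandt}, {\it \"Uber den numerischen Wertebereich
eines Operators}, Math. Ann. 163 (1966), 230--247.

\bibitem{Hu} {\sc M. H\"ubner}, {\it Spectrum where the boundary of the
numerical range is not round}, Rocky Mountain J. Math. 25 (1995),
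1351--1355.

\bibitem{SV} {\sc N. Salinas \& M. V. Velasco}, {\it Reducing essential
eigenvalues in the boundary of the numerical range}, arXiv:math/9512219
(1995), to which statement numbers refer. See also their {\it Normal
essential eigenvalues in the boundary of the numerical range},
Proc. Amer. Math. Soc. 129 (2001), 505--513.

\bibitem{Sp} {\sc I. M. Spitkovsky}, {\it On the non-round points of the
boundary of the numerical range}, Linear and Multilinear Algebra 47 (2000),
29--33.

\bibitem{SW} {\sc J. G. Stampfli \& J. P. Williams}, {\it Growth conditions
and the numerical range in a Banach algebra}, T\^ohoku Math. J. 20 (1968),
417--424.

\end{thebibliography}

\end{document}
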